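\documentclass[pre,aps,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Convergence, learning time and capacity of a stochastic Hebb-like learning rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multilayer networks that learn from a global right/wrong signal by depressing active synapses. Emmert-Streib showed numerically that a stochastic rule of this kind, with one counter per neuron, learns the exclusive-or. We prove that a rule without counters learns every mapping the network can represent, at any depth and under bounded noise of any strength. For softmax dynamics at any temperature, a single counter for the whole network brings the error arbitrarily close to its global minimum. In wide three-layer networks we prove that every Boolean function on $P=2^n$ patterns is learned with $\mathcal O(P\ln^4P)$ mistakes, and that $P$ random sparse patterns are stored in $\mathcal O(P\ln^3P)$ synapses with $\mathcal O(P\ln P)$ mistakes. These bounds are optimal up to logarithmic factors among all learning rules with this feedback.
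\end{abstract}

\maketitle

\section{Introduction}

How much can a network learn if a synapse knows only the activity of its two neurons and whether the last answer was wrong? The first piece of information is the one allowed by Hebb \cite{hebb}. The second is supported by experiments: synapses carry a tag of recent activity \cite{frey}, and a diffuse dopamine signal modulates their plasticity \cite{otmakhova}.

Chialvo and Bak \cite{cb,bc} combined these ingredients in a winner-take-all network in which all active synapses are depressed after a mistake. Klemm, Bornholdt and Schuster \cite{kbs} found that this rule fails on the exclusive-or (XOR) in the smallest network able to represent it, and repaired it with an error counter at each synapse. Emmert-Streib \cite{es} asked whether less memory would do. He placed the counters in the neurons, let them set the probability of a depression, and obtained learning of XOR under three network dynamics. Later work treated parity functions \cite{es2}, an additional Hebbian term \cite{bosman} and the role of the network size \cite{wakeling}. As far as we know, the published evidence that these rules learn overlapping patterns is numerical.

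Proofs exist for other kinds of rules. Senn and Fusi \cite{senn} showed that modifying a random fraction of binary synapses solves linearly separable problems. For hidden layers, Rosenblatt \cite{rosenblatt} gave a convergence argument for a randomized procedure that passes signed errors backwards. Phansalkar and Thathachar \cite{pt} obtained global optimization, in the sense of weak convergence, by adding a heat bath to a reinforcement rule that follows the gradient. Jaffard, Vaiter and Reynaud-Bouret \cite{chani} proved that a spiking network trained locally, layer by layer, learns classes defined by feature correlations. Nearly optimal storage was proved for gradient descent on labeled Gaussian patterns by Daniely \cite{daniely}.

In this paper we show that local depression and a one-bit signal suffice for both general convergence and nearly optimal performance. We remove the neuron counters from the rule of \cite{es}, and we replace XOR in three layers by any representable mapping in any number of layers. For wide networks we obtain explicit bounds on the number of mistakes and on the number of synapses. The bound for Boolean functions also covers the original rules of \cite{cb,es}.

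Section \ref{model} defines the model and the rule. Section \ref{results} treats convergence under bounded noise (\ref{wta}) and under softmax dynamics (\ref{soft}), then the learning time (\ref{time}) and the storage capacity (\ref{cap}). Section \ref{bio} discusses heterosynaptic depression, and section \ref{concl} states what remains open.

\section{The model}\label{model}

We use the system of \cite{es} with arbitrary depth and task.

1.) Topology: There are layers $l=0,\dots,L$ with $n_l$ neurons, among them $n_0=I$ inputs and $n_L=O\ge2$ outputs. The real matrix $W^l=(w^l_{ji})$ connects layer $l-1$ to layer $l$, and $W$ denotes all weights. A three-layer network has $L=2$ and $n_1=H$. Adding a constant to all outgoing weights of a neuron has no effect on the dynamics \cite{kbs}, so the signs of the weights are immaterial.

2.) Neurons: Activities are $0$ or $1$. In each layer $l\ge1$ exactly one neuron, the winner, is active.

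3.) Network dynamics: If $u$ is the activity vector of layer $l-1$, the fields in layer $l$ are $h=W^lu$. The winner is
\begin{equation}
\mathop{\mathrm{argmax}}_j\,(h_j+\eta_j),
\end{equation}
with ties going to the lowest index. The noise variables $\eta_j$ are independent across neurons and trials. They vanish for {\it winner-take-all} dynamics, where we put $\eta=0$. They are uniform on $[0,\eta]$ for {\it noisy winner-take-all} dynamics. Gumbel variables of scale $1/\beta$ give {\it softmax} dynamics, in which $j$ wins with probability proportional to $e^{\beta h_j}$.

The {\it deficit} $d_l$ is the largest field in layer $l$ minus the field of the winner. It is at most the range $R$ of the noise variables in that trial. In all three cases $R$ has a finite mean, and in the first two $R\le\eta$.

4.) Environment: The task is a mapping $f:X\to\{1,\dots,O\}$ on a set $X\subset\{0,1\}^I$ of $P$ nonzero patterns. We say that $W$ {\it solves} $x$ if, without noise, the largest field in every layer is unique and the output is $f(x)$. The mapping is {\it representable} if some $W$ solves all patterns.

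5.) Interaction: In each trial a pattern is drawn independently from a fixed distribution that is positive on $X$. The only feedback is whether the output was a mistake. We write $\Er(W)$ for the probability of a mistake at weights $W$. We write $\Er^*$ for the minimum over $W$ of the probability of the patterns that $W$ does not solve. Thus $\Er^*=0$ for a representable mapping. If one input is a bias, active in all patterns, then $\Er(W)\ge\Er^*$ for all $W$, because any fixed noise values and the tie-breaking can be absorbed into the weights.

\subsection{Definition of the learning rule}\label{rule}

Fix $0<q<1$ and step sizes $\delta_l>0$. A synapse is active if both of its neurons are active. When a trial is {\it punished}, every active synapse independently undergoes
\begin{equation}\label{update}
w^l_{ji}\to w^l_{ji}-\delta_l\quad\text{with probability }q .
\end{equation}
Nothing else changes the weights.

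In the {\it basic rule} every mistake is punished. This is the rule of \cite{es} with its counters and its two power laws replaced by the constant $q$.

In the {\it gated rule} the source of the feedback keeps one counter $c$, initially $0$, with a real parameter $\Theta>0$:
\begin{equation}\label{counter}
c\to\begin{cases}c+1&\text{after a right answer,}\\ \max(c-\Theta,0)&\text{after a mistake.}\end{cases}
\end{equation}
A mistake is punished only if $c<\Theta$ held before it. Unlike the counters of \cite{kbs,es}, this one can accumulate unlimited credit.

\section{Results}\label{results}

Brackets $\av{\cdot}$ denote expectations. Let $E(t)$ be the mean ensemble error, that is, the probability of a mistake in trial $t$. The total number $M$ of mistakes satisfies $\av M=\sum_tE(t)$.

\subsection{winner-take-all and noisy winner-take-all}\label{wta}

\begin{theorem}\label{t1}
Let $f$ be representable, and let the dynamics be winner-take-all or noisy winner-take-all with any $\eta$. For all initial weights, all $\delta_l>0$ and all $0<q<1$, the basic rule has $\av M<\infty$. With probability one it stops at weights with $\Er(W)=0$.
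\end{theorem}

We prove a statement that also serves for the gated rule. Let $W_n$ be the weights after the $n$th punishment. The counter vanishes after each punishment, so $W_n$ is a Markov chain. We say that it is {\it killed} when no further punishment occurs. The counter sees only which trials were mistakes. Hence the next punished trial, if there is one, is distributed as a trial at $W_n$ conditioned on being a mistake.

\begin{proposition}\label{p1}
Suppose there are a set $\G$ of weight configurations, weights $W^*$, and constants $A,B\ge0$ and $\kappa,p_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] From $W\in\G$ the chain is killed with probability at least $\kappa$.
\item[(ii)] For $W\notin\G$ we have $\Er(W)>0$, and the punished trial has $\av{\sum_ld_l}\le A$.
\item[(iii)] For $W\notin\G$, with probability at least $p_0$ the punished trial has all $d_l\le B$ and a pattern that $W^*$ solves.
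\end{enumerate}
Then the mean number of punishments is finite.
\end{proposition}

\pf We may suppress killing outside $\G$, since this only adds punishments. The weights are unbounded, so it is not enough to show that $\G$ can be reached. We show that large fields are pulled back, that small fields can be steered towards $W^*$, and that one of the two effects always dominates.

{\it Step 1: a potential.} Let $\hat W^l$ be $W^l$ with the mean of each column subtracted. With the Frobenius norm, put
\begin{equation}
\Phi(W)=\sum_{l=1}^L\frac{\|\hat W^l\|^2}{2q\delta_l},\qquad b=I\max_l\delta_l .
\end{equation}
A {\it context} is a pair $(l,u)$, where $u\in X$ if $l=1$ and $u$ is a standard basis vector if $l>1$. There is a finite number $U$ of contexts, and a trial uses one in each layer. The {\it spread} of a context is
\begin{equation}
s(l,u)=\max_j(\hat W^lu)_j\ge0 .
\end{equation}
A punishment changes each spread by at most $b$.

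Suppose a punished trial uses $(l,u)$ and has winner $j$ in layer $l$. Row $j$ of $W^l$ changes by $-\delta_l\xi$, where $\xi$ is a binary vector of mean $qu$. The columns of $\hat W^l$ sum to zero, so the change of $\|\hat W^l\|^2$ is at most
$-2\delta_l(\hat W^l\xi)_j+\delta_l^2\sum_i\xi_i$.
Moreover $(\hat W^lu)_j=s(l,u)-d_l$. Averaging and using (ii), we obtain outside $\G$
\begin{equation}\label{drift}
\av{\Delta\Phi}\le a-\av\sigma,\qquad a=A+Lb/2,
\end{equation}
where $\sigma$ is the sum of the spreads of the contexts used.

{\it Step 2: steering.} Given $K\ge0$ and a starting point $W_0$, call a context {\it small} if its spread at $W_0$ is at most $K$, and {\it large} otherwise. We claim that there are $N(K)$ and $p(K)>0$, independent of $W_0$, such that the following holds with probability at least $p(K)$. For some $n<N(K)$, either $W_n\in\G$ or the $(n+1)$th punished trial uses a large context.

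Let $\Pi_l$ be the orthogonal projection on the span of the small contexts of layer $l$, and let $Z^l=\hat W^l\Pi_l$. For a small context the entries of $Z^lu=\hat W^lu$ sum to zero and are at most $K$, so they lie in $[-n_lK,K]$. These values determine $Z^l$ linearly, and there are only finitely many sets of contexts. Hence all entries of $Z$ are bounded in modulus by $C_1K$, with $C_1$ independent of $W_0$. Put
\begin{equation}
Z_n=Z+W_n-W_0 .
\end{equation}
In a small context, the fields given by $Z_n$ and by $W_n$ differ only by a constant common to the whole layer.

Rescale $W^*$ so that, on every pattern it solves, the winner of each layer leads by more than $B+b$. Then add a constant to all its entries so that the largest equals $-C_1K$. This leaves the leads unchanged. Now $Z_0\ge W^*$ entrywise, and the entries of $Z_0-W^*$ sum to at most a constant $C_2(K)$.

Suppose that $Z_n\ge W^*$ and $W_n\notin\G$, and that the next punished trial is as in (iii) and uses only small contexts. It is a mistake, so there is a first layer $l$ whose winner $j$ differs from the noiseless winner $j^*$ under $W^*$. Both networks feed the same vector $u$ into this layer. Omitting the index $l$, we have
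\begin{align}
(Z_nu)_j&\ge(Z_nu)_{j^*}-B\ge(W^*u)_{j^*}-B\nonumber\\
&>(W^*u)_j+b .\label{steer}
\end{align}
At some active synapse, therefore, $Z_n$ exceeds $W^*$ by more than $b/I\ge\delta_l$. With probability at least $q(1-q)^{I+L}$ this synapse is depressed and no other. In that case $Z_{n+1}\ge W^*$, and the sum of the entries has fallen by $\delta_l$. This cannot happen
$N(K)=\lfloor C_2(K)/\min_l\delta_l\rfloor+1$
times in a row. The claim follows with $p(K)=[p_0q(1-q)^{I+L}]^{N(K)}$.

{\it Step 3: separation of scales.} Set $K_0=0$ and define
\begin{equation}
\Gamma_m=\frac{(a+1)N_m}{p(K_m)},\qquad K_{m+1}=K_m+bN_m+\Gamma_m,
\end{equation}
where $N_m=N(K_m)$ and $m=0,\dots,U$. Let $\Gamma=\max_m\Gamma_m$ and
\begin{equation}
V(W)=\Phi(W)+\Gamma\,\mathbf 1_{W\notin\G}+C_3,
\end{equation}
with $C_3>0$ chosen below. Put $V=0$ once the chain is killed.

Start from $W_0\notin\G$. One of the $U+1$ intervals $(K_m,K_{m+1}]$ contains no spread of $W_0$. Apply step 2 with this $K_m$, and let $\tau$ be the smaller of $N_m$ and the time of entry into $\G$. Until time $\tau$, every large context has spread at least $K_{m+1}-bN_m\ge\Gamma_m$.

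Let $\pi_1$ be the probability that $W_\tau\in\G$, and $\pi_2$ the probability that one of the first $\tau$ punished trials uses a large context. Step 2 gives $\pi_1+\pi_2\ge p(K_m)$. Summing (\ref{drift}) up to the bounded stopping time $\tau$ yields
\begin{equation}\label{block}
\av{V(W_\tau)}-V(W_0)\le aN_m-\Gamma_m\pi_2-\Gamma\pi_1\le-N_m .
\end{equation}

Now start from $W_0\in\G$, and assume $\kappa<1$ without loss of generality. A punishment changes the seminorm $\sqrt\Phi$ by at most a constant $c_0$, and
$(\sqrt\Phi+c_0)^2\le\Phi/(1-\kappa)+c_0^2/\kappa$.
By (i), the mean of $V$ after one step is at most
\begin{equation}\label{good}
\Phi(W_0)+c_0^2/\kappa+\Gamma+(1-\kappa)C_3=V(W_0)-1,
\end{equation}
where we have chosen $C_3=(1+\Gamma+c_0^2/\kappa)/\kappa$.

Cut the trajectory into consecutive blocks of these two types. By (\ref{block}) and (\ref{good}), the conditional mean of $V$ drops in each block by at least the largest number of punishments that the block can contain. Since $V\ge0$, the mean total number of punishments is at most the initial value of $V$. \eop

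Step 2 is related to the analysis of random walks for satisfiability \cite{papa}, where a violated constraint always offers a move towards a fixed solution. Step 3 uses a drift criterion with state-dependent time steps, as in \cite{meyn}.

\medskip\noindent{\it Proof of theorem \ref{t1}.} Take $\G=\{W:\Er(W)=0\}$, any $W^*$ that solves all patterns, $A=L\eta$, $B=\eta$ and $\kappa=p_0=1$. Proposition \ref{p1} gives $\av M<\infty$. Weights with $\Er(W)>0$ produce another mistake almost surely, so they cannot be final. \eop

The condition $q<1$ cannot be dropped. Take $I=H=O=2$, the patterns $(1,0)$ and $(0,1)$ with different targets, no noise, and $q=\delta_1=\delta_2=1$. Let the initial weights be independent and uniform on $[0,1]$. Assign to each input and hidden neuron a bit that tells which of its two outgoing synapses is stronger. These two weights always differ by less than $1$, so a mistake flips exactly two of the four bits. In a solution the two input bits differ and the two hidden bits differ, so the sum of the bits is even. With probability $1/2$ the initial sum is odd, and the network never learns.

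\subsection{softmax}\label{soft}

Under softmax dynamics $\Er(W)>0$ for all $W$, so the basic rule never comes to rest. The counter (\ref{counter}) solves this problem. It also handles mappings that the network cannot represent.

\begin{theorem}\label{t2}
Take any mapping and any of the three dynamics, in particular softmax with any $\beta>0$. Suppose that $1/(\Theta+1)>\Er^*$. For all initial weights, all $\delta_l>0$ and all $0<q<1$, the gated rule has a finite mean number of punishments. With probability one it stops at weights with
\begin{equation}
\Er(W)<\frac1{\Theta+1}.
\end{equation}
\end{theorem}

\pf Choose $\epsilon$ with $\Er^*<\epsilon<1/(\Theta+1)$, and let $\G=\{W:\Er(W)\le\epsilon\}$. Between punishments the counter is a random walk from $0$ with steps $+1$ and $-\Theta$ and drift $1-(\Theta+1)\Er(W)$. The next punishment occurs when this walk first becomes negative. On $\G$ it dominates the walk with error probability $\epsilon$, which has positive drift and stays nonnegative forever with some probability $\kappa>0$. This is (i).

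Outside $\G$ we condition on an event of probability greater than $\epsilon$, so (ii) holds with $A=L\av R/\epsilon$.

Let $W^*$ attain $\Er^*$, put $p_0=(\epsilon-\Er^*)/2$, and choose $B$ with $\Pr(R>B)\le p_0$. Outside $\G$, a trial is a mistake with $R\le B$ on a pattern solved by $W^*$ with probability at least $\epsilon-\Er^*-p_0=p_0$. Conditioning on a mistake can only increase this probability, which gives (iii).

Proposition \ref{p1} now applies. If $\Er(W)\ge1/(\Theta+1)$, the walk has nonpositive drift and becomes negative almost surely, so such weights cannot be final. \eop

It follows that $\lim_{t\to\infty}E(t)<1/(\Theta+1)$. For XOR, or any other representable mapping, the residual error can thus be made as small as desired at every temperature. The transition to a non-learning regime at high temperature, observed in \cite{kbs} for bounded synaptic counters, does not occur in the long-time limit of the gated rule.

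\subsection{learning time}\label{time}

The constants in proposition \ref{p1} are enormous. We now show that learning is fast when the hidden layer is wide. In this and the next subsection the network has three layers, and its initial weights are independent and uniform on $[0,1]$, as in \cite{es}. The dynamics is winner-take-all or noisy winner-take-all. The upper bounds hold for any order of presentation, and $0<\rho<1$ is a failure probability.

We can treat a whole class of rules at once. A {\it $(q,\delta)$-rule}, with $0<q\le1$, changes weights only after a mistake, only at active synapses and only downwards. In addition, after a mistake each active synapse of the first layer is {\it hit}, meaning lowered by at least $\delta$, with conditional probability at least $q$ given the past. Examples are the basic rule, the rule of Chialvo and Bak, and the rule of \cite{es} with $q$ its smallest update probability.

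\begin{theorem}\label{t3}
Let $I\ge2$, and let $X$ be any set of $P$ patterns with a bias $x_1=1$. Suppose that $\eta\le\min\{1/(12I),1/(4O)\}$ and
\begin{equation}
H\ge96\,OPI^2\ln(PO/\rho).
\end{equation}
With probability at least $1-\rho$ the initial weights are such that, for every mapping $f$ and every $(q,\delta)$-rule,
\begin{equation}
\av M\le H\lceil I/\delta\rceil/q .
\end{equation}
\end{theorem}

The idea is that the random network already contains a solution which the rule cannot damage. That random networks contain good subnetworks is known as the strong lottery ticket property \cite{malach}. Here we also need the subnetwork to be protected during learning.

Fix thresholds $\theta_x>0$, $x\in X$, that do not depend on the weights. A hidden neuron is a {\it candidate} for $x$ if its initial field on $x$ exceeds $\theta_x$. Patterns $x$ and $y$ {\it overlap} if $x\cdot y>0$. A hidden neuron is a {\it guard} of a pattern $x$ and an output $o$ if
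\begin{enumerate}
\item[(a)] its initial field on $x$ exceeds $\theta_x+\eta$;
\item[(b)] it is not a candidate for any $y\ne x$ that overlaps $x$;
\item[(c)] its initial weight to output $o$ exceeds its other outgoing weights by more than $1/(2O)$.
\end{enumerate}
Condition (c) is independent of (a) and (b), and has probability $(1-\frac1{2O})^O/O\ge1/(2O)$. Suppose that for every $x$ conditions (a) and (b) hold together with probability at least $\lambda$. The hidden neurons are independent. By a union bound, every pair $(x,o)$ then has a guard with probability at least $1-\rho$, provided that
\begin{equation}\label{width}
H\ge(2O/\lambda)\ln(PO/\rho).
\end{equation}

\begin{lemma}\label{guard}
Let $\eta\le1/(4O)$, and let $g(x)$ be a guard of $(x,f(x))$ for each $x$. Run a $(q,\delta)$-rule. As long as no outgoing weight of these guards has fallen by more than $1/(4O)$, the following holds. The hidden winner on any pattern $y$ has a current field above $\theta_y$, and so is a candidate for $y$. The neuron $g(x)$ takes part in no mistake on a pattern that overlaps $x$.
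\end{lemma}

\pf Suppose that this was true in all earlier trials, and let $y$ be presented. The synapses from the active inputs of $y$ to $g(y)$ have never been active in a mistake. By (a), the field of $g(y)$ still exceeds $\theta_y+\eta$, so the field of the winner exceeds $\theta_y$. Fields only decrease, so the winner is a candidate for $y$. If the winner is $g(x)$ and $y$ overlaps $x$, then $y=x$ by (b). By (c), the weight from $g(x)$ to $f(x)$ still leads by more than $1/(4O)\ge\eta$, and the answer is right. \eop

\noindent{\it Proof of theorem \ref{t3}.} The patterns may be nested or almost equal, so the thresholds have to be adapted to $X$. We obtain them by the variational method used for Minkowski's problem of a polytope with prescribed facet areas \cite{schneider}.

Let $\zeta=1/(6I)$ and
\begin{equation}
Q=[(I-2)\zeta,1-\zeta]\times[\zeta,1-\zeta]^{I-1}.
\end{equation}
This box has volume at least $1-3(I-1)\zeta\ge1/2$. Define the continuous function
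\begin{equation}
F(\theta)=\mathrm{vol}\{w\in Q:\ w\cdot y\le\theta_y\text{ for all }y\in X\}.
\end{equation}
Let $\theta$ maximize $F(\theta)-\mu\sum_y\theta_y$ on $[-1,I]^P$, where $\mu=1/(4PI)$. At $(I,\dots,I)$ this objective is at least $1/4$. If some $\theta_y\le0$, then $F=0$ and the objective is at most $\mu P<1/4$. Hence all $\theta_y$ are positive.

Lowering $\theta_x$ by $\zeta/2$ cannot increase the objective. Therefore the set
\begin{align}
S_x=\{w\in Q:\ &\theta_x-\zeta/2<w\cdot x\le\theta_x,\nonumber\\
&w\cdot y\le\theta_y\text{ for all }y\ne x\}
\end{align}
has volume at least $\mu\zeta/2=1/(48PI^2)$.

Define $z$ by $z_1=1-\sum_{i\ge2}x_i$ and $z_i=2x_i-1$ for $i\ge2$. For $y\in X$,
\begin{equation}
z\cdot y=1-\sum_i|x_i-y_i| ,
\end{equation}
so $z\cdot x=1$ and $z\cdot y\le0$ for $y\ne x$. By the choice of $Q$, the translate $S_x+\zeta z$ lies in $[0,1]^I$. Its points satisfy $w\cdot x>\theta_x+\zeta/2\ge\theta_x+\eta$, and $w\cdot y\le\theta_y$ for $y\ne x$. We may thus take $\lambda=1/(48PI^2)$ in (\ref{width}), and all guards exist with probability at least $1-\rho$.

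Because of the bias, all patterns overlap. The guards $g(x)$ therefore never take part in a mistake, and lemma \ref{guard} applies at all times. Every hidden winner has a positive field, and its initial field was at most $I$. Hence each of the $H$ bias synapses is hit at most $\lceil I/\delta\rceil$ times. Each mistake hits a bias synapse with probability at least $q$, so $q\av M\le H\lceil I/\delta\rceil$. \eop

For Boolean functions of $n$ bits we have $I=n+1$, $O=2$ and $P=2^n$. Take $\rho=1/P$ and fix $q$ and $\delta$. Then $\mathcal O(P\ln^3P)$ hidden neurons suffice to learn every such function with $\mathcal O(P\ln^4P)$ mistakes on average. The mean error over the first $T$ trials is at most $\av M/T$, so it falls below any fixed level after $\mathcal O(P\ln^4P)$ trials. For parity, Bak and Chialvo \cite{bc} inferred from simulations a learning time that grows with the problem size with an exponent near $1.4$. With the width chosen as above, the exponent in $P$ is at most $1$ for every Boolean function.

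Two standard counting arguments show that only logarithmic factors can be gained in the number of mistakes and in the size. First, let $f$ be uniformly random. Feedback on other patterns says nothing about $f(x)$, so any learner gives on average at least $(O-1)/2$ wrong answers on $x$ before the first right one. Hence
\begin{equation}\label{lowM}
\av M\ge P(O-1)/2 .
\end{equation}
Second, the hidden winners are determined by the signs of $PH(H-1)/2$ linear forms in $HI$ weights. Since $m$ hyperplanes cut $\mathbb R^d$ into at most $(m+1)^d$ regions, at most $(PH^2)^{HI}O^H$ mappings are representable. If all $O^P$ mappings are, then
\begin{equation}\label{lowH}
H>P/2\quad\text{or}\quad HI\ge\frac{P\ln O}{6\ln P}.
\end{equation}

\subsection{storage capacity}\label{cap}

Theorem \ref{t3} uses more hidden neurons than patterns, which is wasteful when there are many inputs. Bak and Chialvo \cite{bc} regarded a poor storage capacity as the price of this kind of learning. For sparse patterns and slow output synapses the price is only logarithmic, because one neuron can guard many patterns.

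\begin{theorem}\label{t4}
Let every pattern have exactly $k$ active inputs. Let $D\ge1$ satisfy $k\ge8\ln(2D)$ and
\begin{equation}\label{degree}
\sum_{y\ne x,\ x\cdot y>0}e^{4\,x\cdot y}\le D\quad\text{for all }x\in X.
\end{equation}
Let $\eta\le1/(4O)$ and $H=\lceil16\,OD\ln(PO/\rho)\rceil$. Use a $(q,\delta)$-rule that lowers an output weight by at most $1/(4O\nu)$ per mistake, where
\begin{equation}
\nu=\left\lceil\frac{2I\lceil k/\delta\rceil+8\ln(H/\rho)}q\right\rceil .
\end{equation}
Then for every mapping $f$ there is an event $\mathcal A$ of probability at least $1-2\rho$ such that
\begin{equation}\label{capM}
\av{M\mathbf 1_{\mathcal A}}\le\frac9q\Big(1+\frac1\delta\Big)OP\ln(PO/\rho).
\end{equation}
Here probability and mean include the initial weights.
\end{theorem}

\pf Let $\Psi(z)$ be the probability that a sum of $k$ independent uniform weights exceeds $z$. Give all patterns the threshold $\theta$ defined by $\Psi(\theta)=1/(2D)$. By symmetry $\theta\ge k/2$. Hoeffding's inequality gives $\Psi(3k/4)\le e^{-k/8}\le1/(2D)$, so $\theta\le3k/4$.

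The number $\Psi(z)$ is the volume of $\{v\in[0,1]^k:\sum_iv_i<k-z\}$. Shrinking this set towards the origin keeps it inside the cube. Hence $\Psi(z)/(k-z)^k$ is nondecreasing for $z<k$. Using $k-\theta\ge k/4$ and $\eta\le1/8$, we find for $m\ge0$
\begin{align}
\Psi(\theta-m)&\le(1+4m/k)^k\,\Psi(\theta)\le e^{4m}/(2D),\label{up}\\
\Psi(\theta+\eta)&\ge(1-4\eta/k)^k\,\Psi(\theta)\ge1/(4D).\label{down}
\end{align}
By (\ref{down}), condition (a) has probability at least $1/(4D)$. Now fix the weights on the active inputs of $x$. If $x\cdot y=m$, the neuron can be a candidate for $y$ only if the other $k-m$ weights on $y$ sum to more than $\theta-m$. This has probability at most $\Psi(\theta-m)$. By (\ref{degree}) and (\ref{up}), condition (b) has conditional probability at least $1/2$. Thus (\ref{width}) holds with $\lambda=1/(8D)$, and all guards exist with probability at least $1-\rho$.

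Assume that they exist, and stop the process as soon as some hidden neuron has taken part in $\nu$ mistakes. Lemma \ref{guard} applies up to and including that trial. A winner has a positive field which was initially at most $k$, so each synapse is hit at most $\lceil k/\delta\rceil$ times. A hidden neuron therefore receives at most $I\lceil k/\delta\rceil\le q\nu/2$ hits. Each of its mistakes causes a hit with probability at least $q$. By the Chernoff bound it reaches $\nu$ mistakes with probability at most $e^{-q\nu/8}\le\rho/H$. Hence the event $\mathcal A$ that all guards exist and the process is never stopped has probability at least $1-2\rho$.

It remains to count the mistakes of the stopped process. Each involves a pattern $x$ and a candidate $j$ for $x$. Before such a mistake, the $k$ synapses concerned have received fewer than $k/\delta$ hits in total, and the mistake adds at most $k$. The mistakes of the pair $(x,j)$ thus cause at most $k(1+1/\delta)$ hits. On the other hand, each mistake causes at least $qk$ hits on average. The mean number of candidate pairs is $HP/(2D)\le9\,OP\ln(PO/\rho)$, and (\ref{capM}) follows. \eop

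\begin{corollary}\label{c1}
Fix $O$, $q$, $\delta$ and $\gamma\ge1$, and let $I\le P\le I^\gamma$. Draw $P$ patterns independently and uniformly among those with $k=\lceil8\ln P\rceil$ active inputs. With probability tending to one as $I\to\infty$, theorem \ref{t4} applies with $\rho=1/P$ to a network of $\mathcal O(P\ln^3P)$ synapses, and the bound (\ref{capM}) is $\mathcal O(P\ln P)$.
\end{corollary}

\pf Let $\omega=\lceil2\gamma\rceil$. Some two patterns share more than $\omega$ inputs with probability at most $P^2(k^2/I)^{\omega+1}\to0$. The number of other patterns that overlap a given one is binomial with mean at most $Pk^2/I$. By the Chernoff bound, it exceeds $2Pk^2/I$ for some pattern with probability at most $Pe^{-k^2/3}\to0$. Outside these events the patterns are distinct, and (\ref{degree}) holds with $D=2e^{4\omega}Pk^2/I$. For large $I$ we have $2D\le P$, so $k\ge8\ln(2D)$. Finally $H(I+O)=\mathcal O(P\ln^3P)$. \eop

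By (\ref{lowM}) and (\ref{lowH}), both bounds are optimal up to powers of $\ln P$. The network stores of the order of $I/\ln^3P$ patterns per hidden neuron. Its input activity is logarithmic, as in the associative memory of Willshaw et al.\ \cite{willshaw}, but the right answers are never supplied to it.

\section{Biological interpretation}\label{bio}

The basic rule requires only a synaptic tag and an unreliable response to a global failure signal. The example in section \ref{wta} shows that this unreliability is useful, since it breaks conservation laws that can trap a deterministic rule. The counter of the gated rule need not reside in the learning neurons. It can be read as a state of the modulatory system that sets an acceptable error rate $1/(\Theta+1)$. Theorem \ref{t2} then makes precise the satisficing behavior \cite{simon} invoked in \cite{bc,es}.

In \cite{es} the neuron counters were related to heterosynaptic depression, which spreads among other places to the further outgoing synapses of the presynaptic neuron \cite{fitz}. Our argument suggests a function for this lateral spread. Model it by an extra step after each update: any synapse that exceeds the weakest synapse of the same presynaptic neuron by more than $\Lambda$ is lowered until the excess equals $\Lambda$. Convergence then no longer requires equal update probabilities.

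\begin{proposition}
Let the deficits be at most $\eta$, and let $W^*$ solve all patterns with leads greater than $\eta+I\delta$. Let $\Lambda$ be at least the range of the entries of $W^*$ and at least the range of the initial weights. After each mistake, depress the active synapses by $\delta$ independently, with probabilities in $[q,1-q]$ that may depend on the whole past, and then apply the lateral step. If there are $S$ synapses, then
\begin{equation}
\av M\le Nq^{-(I+L)N},\qquad N=\lfloor2\Lambda S/\delta\rfloor+1 .
\end{equation}
\end{proposition}

\pf At any time, shift each column of $W^*$ so that its largest entry equals the smallest entry of that column of $W$. Then $0\le W-W^*\le2\Lambda$ entrywise. As in (\ref{steer}), every mistake has an active synapse whose depression preserves $W\ge W^*$. It alone is depressed with probability at least $q^{I+L}$. The lateral step also preserves $W\ge W^*$, since
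\[
\min_jw_{ji}+\Lambda\ge\min_jw^*_{ji}+\Lambda\ge\max_jw^*_{ji}.
\]
Each such update lowers the sum of the weights by at least $\delta$, so there cannot be $N$ of them in a row. After any history, therefore, fewer than $N$ further mistakes occur with probability at least $q^{(I+L)N}$. Summing the resulting geometric tail gives the bound. \eop

This covers update probabilities set by bounded neuron counters, provided they lie strictly between $0$ and $1$.

\section{Conclusions}\label{concl}

The memory needed for learning by negative feedback had been reduced from one counter per synapse \cite{kbs} to one per neuron \cite{es}, on the evidence of simulations. We have proved that no counter is needed under bounded noise and that one counter in total suffices under softmax noise. This holds for every representable mapping and every depth. In wide three-layer networks the same kind of learning is optimal up to logarithmic factors, in mistakes and in synapses, for Boolean functions and for random sparse patterns.

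Theorems \ref{t1} and \ref{t2} give no useful rate. We do not expect a polynomial bound for all networks of minimal size, since training is NP-complete already for closely related networks of three nodes \cite{blum}. In particular, we do not claim that the basic rule learns XOR faster than the tuned rules of \cite{kbs,es}. Theorems \ref{t3} and \ref{t4} have generous constants, require noise that is small compared with the range of the initial weights, and concern storage rather than generalization. It would be interesting to know whether corollary \ref{c1} extends to dense patterns, or to equal step sizes in both layers.

\end{document}
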